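\documentclass[aps,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Globally optimal spectral radius and boundary accuracy for restricted full norm operators satisfying summation by parts, at all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the smallest spectral radius of finite difference operators which satisfy summation by parts with a restricted full norm. For every interior order $2p$, boundary order $2p-1$ and boundary width $b\ge 2p+1$, the global infimum is given by an explicit matrix depending on a single scalar, and we construct operators that approach it. If $b\ge 2p+2$, the same operators attain exactly the smallest leading truncation error in the energy norm, with all boundary error coefficients of modulus $1/[(2b-1)\binom{2p}{p}]$. The two criteria, which compete in earlier numerical optimizations, can therefore be optimized together. We also find the size of the optimum. It grows only linearly with $p$ at the minimal width, and it is asymptotic to $\max\{\pi,2p^2/(\pi b)\}$ when $p$ and $b/p$ are large. Neither diagonal nor unrestricted block norms can improve on this asymptotic value.
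\end{abstract}

\maketitle

\section{Introduction}

Difference operators satisfying summation by parts (SBP) go back to Kreiss and Scherer \cite{KS74,KS77}. Together with penalty terms \cite{CGA94,CNG99}, they carry energy estimates over from the continuum to multi-block discretizations of high order. With a diagonal norm, an operator of interior order $2p$ has order $p$ near the boundary. Non-diagonal norms raise this to $2p-1$, using $2p$ boundary points for a full norm \cite{KS74} and $2p+1$ for a restricted full one \cite{Strand94}.

These operators contain free parameters, and a poor choice can ruin the Courant limit of an explicit time integrator \cite{LRT05,SMN05}. Diener, Dorband, Schnetter and Tiglio \cite{DDST} optimized the parameters for spectral radius and for boundary truncation error, and gained orders of magnitude. For restricted full norms, however, they found the two criteria in conflict. Their operators of small spectral radius had large error coefficients, while at order eight the most accurate operator had a spectral radius above $60000$. Their minimization of the spectral radius was numerical, with no guarantee of a global minimum.

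Later work has also proceeded order by order. Mattsson and Almquist \cite{MA13} built block norm operators and stabilized them on curvilinear grids by boundary damping. Albin and Klarmann \cite{AK} computed diagonal norms up to order $30$ and, for a fixed norm, minimized a convex surrogate of the spectral radius. Moving the points nearest to the boundary improves the accuracy further \cite{MAC14}. The recent construction of this type in \cite{MNW26} again cannot guarantee global optimality, and leaves joint optimization with the spectral radius open. We know of no earlier determination of the optimal spectral radius at arbitrary order.

Our first goal is to solve the spectral radius problem of \cite{DDST} for restricted full norms, at every order and boundary width. The accuracy conditions fix the operator on polynomials of degree below $p$ and on the boundary point, up to one scalar. Restricting to that subspace gives a lower bound. We show that all other boundary modes can be decoupled without losing accuracy, so that this bound is the global infimum.

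The second goal is to remove the conflict between the two criteria. With one boundary point more than the minimum, our operators have the least possible leading truncation error in the energy norm, however close their spectral radius is to the infimum. Theorem~\ref{thm:opt} contains both results.

The third goal is to find how the infimum $\rho^*(p,b)$ depends on the order and on the width $b$. Theorem~\ref{thm:size} states that, as $p\to\infty$ and uniformly in $b\ge2p+1$,
\begin{equation}\label{main}
(1-o(1))\max\Big\{\pi,\frac{2p^2}{\pi b}\Big\}\le\rho^*(p,b)\le(1+o(1))\max\Big\{\pi,\frac{2p^2}{\pi(b-p)}\Big\}.
\end{equation}

Section~\ref{setup} fixes the notation and derives what accuracy implies about the norm. Section~\ref{criteria} defines the two criteria, and Section~\ref{reduced} reduces the test problem. The operators are constructed, analyzed and compared with those of \cite{DDST} in Section~\ref{ops}. Section~\ref{end} describes what remains open, and the Appendix contains the polynomial estimates.

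\section{SBP operators with a high order of accuracy at the boundary}\label{setup}

\subsection{SBP and boundary closures}

We use grid points $i=0,\dots,N-1$ with unit spacing and unit vectors $e_i$. Let $P_n$ be the polynomials of degree at most $n$, which we identify with their grid values. Put $m_k=x^k/k!$ and $m_{-1}=0$. The interior operator is the centered formula of order $2p$,
\[
(Tu)_i=\sum_{|k|\le p}a_ku_{i+k},\qquad a_0=0,\qquad a_k=-a_{-k}=\frac{(-1)^{k+1}(p!)^2}{k\,(p-k)!\,(p+k)!}\quad(1\le k\le p).
\]
We need the following standard facts \cite{Fornberg}. The symbol is odd, with
\begin{equation}\label{symbol}
d(\alpha)=\sum_ka_ke^{k\alpha}=\alpha+(-1)^{p+1}\frac{(p!)^2}{(2p+1)!}\alpha^{2p+1}+\cdots .
\end{equation}
The norm $\bar\rho_p$ of $T$ on $\ell^2(\mathbb Z)$ is less than $\pi$ and tends to $\pi$. The formula for $a_k$ gives $|ka_k|\le e^{-k^2/(2p)}$, so that $\sum|a_k|=O(\log p)$ and $\sum|ka_k|=O(\sqrt p)$.

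A \emph{closure of width $b$} is a pair of $b\times b$ matrices $\hat H=\hat H^T>0$ and $\hat Q$ with $\hat Q+\hat Q^T=-e_0e_0^T$. On a grid with $N\ge2b$ it defines $D=H^{-1}Q$ as follows. The matrices $H$ and $Q$ equal the identity and $(a_{j-i})$, except in their two $b\times b$ corners. The left corners are $\hat H$ and $\hat Q$, and the right corners are the mirror images of $\hat H$ and $-\hat Q$. Then $Q+Q^T=\mathrm{diag}(-1,0,\dots,0,1)$, which is SBP. We always assume $b\ge2p+1$.

The \emph{boundary order} is $q$ if the first $b$ rows of $D$ are exact on $P_q$. The norm is \emph{restricted full} if $\hat He_0=we_0$ for a scalar $w$. We call a closure \emph{admissible} if its boundary order is $2p-1$, or if its norm is diagonal and its boundary order is $p$.

\subsection{Compatibility conditions}

Write $\langle g,f\rangle=g^T\hat Hf$ for the scalar product on the first $b$ points, and let
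\[
F(g,f)=\sum_{0\le i<b\le j}a_{j-i}\,g_if_j .
\]
Since $\langle g,Df\rangle=g^T\hat Qf+F(g,f)$, SBP gives the compatibility conditions of \cite{KS74},
\begin{equation}\label{compat}
\langle g,Df\rangle+\langle f,Dg\rangle=R(f,g):=F(g,f)+F(f,g)-f(0)g(0).
\end{equation}
Set $R_{jk}=R(m_j,m_k)$. Summing geometric series, we find
\begin{equation}\label{gen}
\sum_{j,k\ge0}R_{jk}\,\alpha^j\beta^k=\frac{d(\alpha)+d(\beta)}{e^{\alpha+\beta}-1}\,e^{(\alpha+\beta)b}-1 .
\end{equation}

Define a linear functional on polynomials by $L_s(x^k)=B_{k+1}(s)/(k+1)$, where $B_k$ are the Bernoulli polynomials. Their difference and integral identities give
\begin{equation}\label{bern}
L_{s+1}(\phi)-L_s(\phi)=\phi(s),\qquad\int_t^{t+1}L_s(\phi)\,ds=\int_0^t\phi\,dx .
\end{equation}
These are the moments of end corrections to the trapezoidal rule \cite{Alpert}. The next lemma is a form of the known quadrature property of SBP norms \cite{KS74,HZ}.

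\begin{lemma}\label{lem:rigid}
If $\deg f+\deg g\le2p-1$, then $R(f,g)=L_b((fg)')$. Every admissible closure satisfies $\langle g,f\rangle=L_b(gf)$ for $f,g\in P_{p-1}$.
\end{lemma}

\begin{proof}
Put $\sigma=\alpha+\beta$. By (\ref{symbol}), $(d(\alpha)+d(\beta))/\sigma$ equals $1$ plus terms of total degree at least $2p$. Below that degree, (\ref{gen}) therefore agrees with $\sigma e^{\sigma b}/(e^\sigma-1)-1$, which is the formal series $L_b((e^{\sigma x})')$. This proves the first claim.

For boundary order $2p-1$, let $Z_{jk}=\langle m_j,m_k\rangle-L_b(m_jm_k)$ for $j+k\le2p-2$. Then (\ref{compat}) gives $Z_{0k}=0$ and $Z_{jk}=-Z_{j-1,k+1}$, so $Z=0$. For a diagonal norm, $\langle g,f\rangle$ depends only on the product $gf$. Every monomial of degree at most $2p-1$ is a product of two members of $P_p$, so (\ref{compat}) identifies this functional with $L_b$ on $P_{2p-2}$.
\end{proof}

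\subsection{A positive representation of the norm}

Fix an integer $\ell$ with $p+1\le\ell\le b-p$. Let $t$ be $\ell$ plus the sum of $2p-1$ independent random variables, each uniform on $[-\frac12,\frac12]$. Then $0<t<b$, and Hoeffding's inequality \cite{Hoeffding} gives
\begin{equation}\label{hoeff}
\Prob(t-\ell\ge s)=\Prob(\ell-t\ge s)\le e^{-s^2/p}\qquad(s\ge0).
\end{equation}
Put $\chi_i=\Prob(t<i)$.

\begin{lemma}\label{lem:mix}
For $\phi\in P_{2p-2}$,
\begin{equation}\label{mix}
L_b(\phi)=\E\int_0^t\phi\,dx+\sum_{0\le i<b}\chi_i\,\phi(i).
\end{equation}
In particular, $L_b(f^2)>0$ for every nonzero $f\in P_{p-1}$.
\end{lemma}

\begin{proof}
The function $\Phi(s)=L_s(\phi)$ lies in $P_{2p-1}$. By (\ref{bern}), the sum in (\ref{mix}) equals $\Phi(b)-\E\,\Phi(\lfloor t\rfloor+1)$. It therefore suffices to show that $\E\,\Phi(\lfloor t\rfloor+1)=\E\int_t^{t+1}\Phi$. With $M(x)=\Prob(x-1\le t<x)$, the two sides are $\sum_jM(j)\Phi(j)$ and $\int M\Phi$. The function $M$ is a B-spline whose Fourier transform vanishes to order $2p$ at the nonzero multiples of $2\pi$. Poisson summation gives the equality.
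\end{proof}

\section{Optimization criteria}\label{criteria}

\paragraph{Spectral radius.}
The test problem of \cite{DDST} is $\partial_tu=\partial_xu$, with the two ends of the grid joined by energy conserving penalty terms. Its amplification matrix is $H^{-1}S$, where
\[
S=Q+\tfrac12\big(e_0e_0^T-e_{N-1}e_{N-1}^T\big)+\tfrac12\big(e_{N-1}e_0^T-e_0e_{N-1}^T\big)=-S^T .
\]
Let $\rho_N$ be its spectral radius and $\rho=\sup_{N\ge2b}\rho_N$. For grid spacing $h$, the allowed time step is proportional to $h/\rho_N$. We denote by $\rho^*(p,b)$ the infimum of $\rho$ over restricted full closures of width $b$ and boundary order $2p-1$.

The matrix $H^{-1}S$ is skew-adjoint in the norm $\|u\|^2=u^THu$, so $\rho_N$ is its operator norm. It also exchanges functions that are even and odd under reflection of the grid. Hence
\begin{equation}\label{rayleigh}
\rho_N=\max_{y\ \mathrm{even},\ z\ \mathrm{odd}}\frac{y^TSz}{\|y\|\,\|z\|},\qquad\text{and for such $y,z$,}\quad y^TSz=y^TQz+2y_0z_0 .
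\end{equation}

\paragraph{Truncation error.}
For boundary order $2p-1$, the error coefficients are $c_i=(Dm_{2p}-m_{2p-1})_i$ for $0\le i<b$. Thus the leading error at point $i$ is $c_ih^{2p-1}u^{(2p)}$. We consider two averages,
\[
\mathrm{ABTE}=\Big(\frac1b\sum_{i<b}c_i^2\Big)^{1/2},\qquad\mathrm{ETE}=\Big(\frac{\langle c,c\rangle}{\langle1,1\rangle}\Big)^{1/2}.
\]
The first is the average boundary truncation error of \cite{DDST}. The second, the \emph{energy truncation error}, uses the norm in which $c$ enters the energy estimate.

\begin{lemma}\label{lem:error}
Every closure of boundary order $2p-1$ satisfies
\begin{equation}\label{ete}
\mathrm{ETE}\ge\frac{1}{(2b-1)\binom{2p}{p}},
\end{equation}
with equality if and only if all $c_i$ are equal.
\end{lemma}

\begin{proof}
Apply (\ref{compat}) to the pairs $(m_j,m_{2p-j})$ and sum with signs $(-1)^j$. The exact derivatives cancel telescopically, leaving
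\[
2\langle1,c\rangle=\sum_{j=0}^{2p}(-1)^jR_{j,2p-j}.
\]
By (\ref{gen}) with $\beta\to-\alpha$, the right side is the coefficient of $\alpha^{2p}$ in $d'(\alpha)-1$. By (\ref{symbol}) this is $(-1)^{p+1}/\binom{2p}{p}$. Since $\langle1,1\rangle=L_b(1)=b-\frac12$, the Cauchy--Schwarz inequality gives (\ref{ete}) and the case of equality.
\end{proof}

\section{Reduced evolution system}\label{reduced}

Let $V$ be the space of grid functions which, on each boundary block, are a member of $P_{p-1}$ plus a multiple of the unit vector at the end point. Interior values are unrestricted. Take an even $y\in V$ and an odd $z\in V$, equal on the left block to $g+\eta e_0$ and $f+\zeta e_0$. For any $\ell$ with $p+1\le\ell\le b-p$, define
\begin{align}
\cN(z)&=L_b(f^2)+w\big(2\zeta f(0)+\zeta^2\big)+\tfrac12\sum_{b\le i<N-b}z_i^2,\label{Nred}\\
\cS(y,z)&=\Gamma+L_\ell(gf')+\tfrac12\sum_{\ell\le i<N-\ell}y_i(Tz)_i,\label{Sred}\\
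\Gamma&=g(0)f(0)+\eta f(0)+\tfrac12\eta\zeta+w\big(\eta f'(0)-\zeta g'(0)\big).\label{Gamma}
\end{align}
We define $\cN(y)$ in the same way. By (\ref{bern}), $\cS$ does not depend on $\ell$.

\begin{lemma}\label{lem:red}
For every admissible closure with $\hat He_0=we_0$,
\[
\|y\|^2=2\cN(y),\qquad\|z\|^2=2\cN(z),\qquad y^TSz=2\cS(y,z).
\]
If $\eta=\zeta=0$, these identities hold for every admissible closure.
\end{lemma}

\begin{proof}
The norm identities follow from Lemma~\ref{lem:rigid}. By exactness on $f$, the rows of the left block contribute
\[
\langle y,f'\rangle+F(g,z-f)+\zeta\,y^T\hat Qe_0
\]
to $y^TQz$. The first term is $L_b(gf')+\eta wf'(0)$. The second is $\sum_{\ell\le i<b}g(i)\big[(Tz)_i-f'(i)\big]$. For the third, exactness on $g$ gives $e_0^T\hat Qg=wg'(0)$, and SBP then gives
\[
y^T\hat Qe_0=-wg'(0)-g(0)-\tfrac12\eta .
\]
The right block contributes the same amount. Adding the interior rows and the penalty term in (\ref{rayleigh}), and using (\ref{bern}), we obtain (\ref{Sred}).
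\end{proof}

The boundary part of $\cN(z)$ is $L_b(f^2)-wf(0)^2+wz_0^2$. Hence $\cN$ is positive definite exactly when
\[
0<w<w_{\max}:=\min\{L_b(f^2):f\in P_{p-1},\ f(0)=1\},
\]
and $w_{\max}>0$ by Lemma~\ref{lem:mix}. For such $w$, put
\begin{equation}\label{rN}
r_N(w)=\max_{y,z}\frac{\cS(y,z)}{\sqrt{\cN(y)\cN(z)}},\qquad r(w)=\sup_{N\ge2b}r_N(w).
\end{equation}
Thus $r_N(w)$ is the largest singular value of an explicit matrix. Both $\cS$ and $\cN$ are affine in $w$. For fixed $\kappa$, the condition $r_N(w)\le\kappa$ says that $2\cS(y,z)\le\kappa(\cN(y)+\cN(z))$ for all $y,z$, and so it defines an interval of $w$. The functions $r_N$ and $r$ are therefore quasi-convex.

\section{Operators}\label{ops}

\begin{theorem}\label{thm:opt}
Let $p\ge1$ and $b\ge2p+1$.
\begin{enumerate}
\item[(a)] Every admissible closure with $\hat He_0=we_0$ has $0<w<w_{\max}$ and $\rho_N\ge r_N(w)$ for all $N\ge2b$.
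\item[(b)] For each $w\in(0,w_{\max})$ and all sufficiently small $\eps>0$, the construction below gives a restricted full closure of width $b$ and boundary order $2p-1$ with $\rho_N=r_N(w)+O(\eps)$, uniformly in $N$.
\item[(c)] If $b\ge2p+2$, each of these closures attains equality in (\ref{ete}). In particular,
\[
\mathrm{ABTE}=\mathrm{ETE}=\frac1{(2b-1)\binom{2p}{p}} .
\]
\end{enumerate}
Consequently $\rho^*(p,b)=\inf_wr(w)$, and on a fixed grid the infimum of $\rho_N$ over the same class is $\inf_wr_N(w)$.
\end{theorem}

Part (a) follows by restricting (\ref{rayleigh}) to $V$ and using Lemma~\ref{lem:red}. We prove (b) and (c) in the next two subsections.

\subsection{Operators based on a restricted full norm}

Put $q=2p-1$. Let $n=q$ if $b=2p+1$, and $n=2p$ otherwise. Define the exponents
\[
\nu_k=\max(k-p+1,0)^2 .
\]
We first construct a symmetric bilinear form $G$ on $P_n$, with entries $G_{jk}=G(m_j,m_k)$.

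\paragraph{Degrees up to $q$.}
On $P_q$, the compatibility conditions read
\begin{equation}\label{lyap}
G_{j-1,k}+G_{j,k-1}=R_{jk},\qquad0\le j,k\le q,
\end{equation}
where entries with index $-1$ vanish. Each equation involves one antidiagonal of $G$.

A symmetric solution $G^0$ is obtained as follows. For $j+k\le2p-2$, take $G^0_{jk}=L_b(m_jm_k)$. These entries satisfy their equations by Lemma~\ref{lem:rigid}. On the remaining antidiagonals, start from
\[
G^0_{rr}=0,\qquad G^0_{r-1,r}=G^0_{r,r-1}=\tfrac12R_{rr}\qquad(p\le r\le q),
\]
and use (\ref{lyap}) to step outwards. Each step determines one new entry, so no constraint arises.

An alternating sequence on an antidiagonal $j+k=2r\ge2p$ solves the homogeneous equations. Hence
\begin{equation}\label{G}
G_{jk}=G^0_{jk}+\begin{cases}(-1)^{j-r}\eps^{-2\nu_r},&j+k=2r\ge2p,\\0,&\text{otherwise}\end{cases}
\end{equation}
also solves (\ref{lyap}). Free entries of this kind are the classical means of making a block norm positive \cite{KS74,Strand94}. Here we also use them to decouple the high degrees.

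\paragraph{Degree $2p$.}
If $n=q$, let $\tilde D=d/dx$. If $n=2p$, define $\tilde D$ on $P_n$ by
\[
\tilde Dm_k=m_{k-1}\quad(k<n),\qquad\tilde Dm_n=m_q+\lambda,\qquad\lambda=\frac{R_{0n}-G_{0q}}{G_{00}} .
\]
The constant $\lambda$ does not depend on $\eps$. Extend $G$ symmetrically by
\begin{equation}\label{lastcol}
G_{j-1,n}=R_{jn}-G_{jq}-\lambda G_{j0}\quad(1\le j\le q),\qquad G_{qn}=\tfrac12R_{nn}-\lambda G_{0n},\qquad G_{nn}=\eps^{-2\nu_n}.
\end{equation}
For both values of $n$, these definitions give
\begin{equation}\label{lyap2}
G(g,\tilde Df)+G(f,\tilde Dg)=R(f,g)\qquad(f,g\in P_n).
\end{equation}

\paragraph{The matrices.}
A member of $P_n$ is determined by its values at $1,\dots,n+1$. So every $u\in\mathbb R^b$ is uniquely $u=f+\zeta e_0+v$, with $f\in P_n$ and $v\in U=\mathrm{span}\{e_i:n+2\le i<b\}$. Define $\hat H$ by
\begin{equation}\label{Hdef}
\langle u,u\rangle=G(f,f)+w\big(2\zeta f(0)+\zeta^2\big)+\eps^{-2}v^Tv .
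\end{equation}
With $W=\mathrm{span}\{e_0\}\oplus U$, define $\hat Q$ by
\begin{equation}\label{Qdef}
\begin{aligned}
u^T\hat Qf&=\langle u,\tilde Df\rangle-F(u,f),&&u\in\mathbb R^b,\ f\in P_n,\\
f^T\hat Qu&=-u^T\hat Qf-f(0)u_0,&&u\in W,\ f\in P_n,\\
\tilde u^T\hat Qu&=-\tfrac12\tilde u_0u_0,&&u,\tilde u\in W .
\end{aligned}
\end{equation}
For $b=2p+1$, the free quantities are $w$ and the $p$ amplitudes in (\ref{G}). They account for the three, four and five parameters counted in \cite{DDST} at orders four, six and eight.

\subsection{Operator properties}

Equation (\ref{Hdef}) gives $\langle e_0,u\rangle=w(f(0)+\zeta)=wu_0$, so $\hat He_0=we_0$. Equations (\ref{lyap2}) and (\ref{Qdef}) give $\hat Q+\hat Q^T=-e_0e_0^T$.

To check positivity, we use a scaled basis of $\mathbb R^b$. Call $m_0,\dots,m_{p-1},e_0$ the \emph{low} vectors. Call $\eps^{\nu_k}m_k$ for $p\le k\le n$, and $\eps e_i$ for $n+2\le i<b$, the \emph{high} vectors. By convexity of $\nu$,
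\[
\nu_j+\nu_k-2\nu_r\ge\nu_{r-1}+\nu_{r+1}-2\nu_r=2\qquad(j\ne k,\ j+k=2r\ge2p).
\]
By (\ref{G}) and (\ref{lastcol}), the entries $G_{jk}$ with $j+k=2r\ge2p$ are $O(\eps^{-2\nu_r})$. All other entries are $O(1)$, except that $G_{qn}=O(\eps^{-2})$ when $n=2p$; in that case $\nu_q+\nu_n\ge5$. It follows that
\[
\eps^{\nu_j+\nu_k}G_{jk}=\delta_{jk}+O(\eps)\qquad\text{if }\max(j,k)\ge p .
\]
High vectors vanish at $i=0$, so they are orthogonal to $e_0$. In the scaled basis, $\hat H$ is therefore $\hat H_{\rm low}\oplus I+O(\eps)$, where $\hat H_{\rm low}$ is the boundary part of (\ref{Nred}). Since $0<w<w_{\max}$, it is positive definite for small $\eps$.

The first line of (\ref{Qdef}) now says that $Df=\tilde Df$ on the block for $f\in P_n$. The boundary order is thus $2p-1$. If $n=2p$, then $c_i=\lambda$ for every $i<b$, and Lemma~\ref{lem:error} proves (c).

It remains to compute the spectral radius. The operator $\tilde D$ maps low polynomials to low polynomials. It maps each high polynomial to a combination of basis vectors with coefficients $O(\eps)$, because $\nu_k-\nu_{k-1}\ge1$ for $k\ge p$. Also, each high vector has values $O(\eps)$, and for a high polynomial this includes the points $b,\dots,b+p-1$ that enter $F$. By (\ref{Qdef}), every entry of $\hat Q$ involving a high vector is $O(\eps)$.

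The entries of $S$ that link a high vector to points outside its block are $O(\eps)$ as well. Their number is bounded independently of $N$, and the penalty terms vanish on high vectors. Use the scaled bases on both blocks and unit vectors in the interior. Then
\[
H=H|_V\oplus I+O(\eps),\qquad S=S|_V\oplus0+O(\eps)
\]
in operator norm, uniformly in $N$. The form $H|_V$ is bounded below and $S|_V$ is bounded, also uniformly in $N$. By Lemma~\ref{lem:red}, the norm of $S|_V$ relative to $H|_V$ is $r_N(w)$. Hence $\rho_N=r_N(w)+O(\eps)$, which completes the proof of Theorem~\ref{thm:opt}. \qed

\subsection{Spectral radius at high order}

\begin{theorem}\label{thm:size}
As $p\to\infty$, the bounds (\ref{main}) hold uniformly in $b\ge2p+1$. The lower bound holds for the quantity $\rho$ of every admissible closure, whether its norm is diagonal, restricted full or full.
\end{theorem}

At widths $2p+1$ and $2p+2$, the optimum thus lies between $(1-o(1))p/\pi$ and $(1+o(1))2p/\pi$. For $b/p\to\infty$ the two bounds agree. In particular, $\rho^*/\bar\rho_p\to1$ if and only if $\liminf b/p^2\ge2/\pi^2$.

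The proof compares the reduced system with a polynomial element on $[0,t]$. With $\Gamma$ as in (\ref{Gamma}), its forms are
\[
\cB_t(y,z)=\Gamma+\int_0^tgf'\,dx,\qquad\cN_t(z)=\int_0^tf^2dx+w\big(2\zeta f(0)+\zeta^2\big).
\]
The following lemma is proved in the Appendix, which also contains the inequalities (\ref{ineq}).

\begin{lemma}\label{lem:element}
If $0<wp^2/t\le1-\delta$ with $\delta>0$, then $\cN_t$ is positive definite and
\[
|\cB_t(y,z)|\le\frac{2}{\pi w}\Big(1+\frac{C_\delta}{p}\Big)\sqrt{\cN_t(y)\cN_t(z)},
\]
where $C_\delta$ depends only on $\delta$.
\end{lemma}

\subsubsection{The upper bound}

Fix $\delta\in(0,\frac14)$ and let $p$ be large. Implied constants depend only on $\delta$. Choose
\[
\ell=\begin{cases}b-p,&b\le p^{7/4},\\\lfloor(1-\delta)b\rfloor,&b>p^{7/4},\end{cases}\qquad K=\frac{p^2}{\ell},\qquad t_*=(1-\delta)\ell,\qquad w=\frac{(1-\delta)t_*}{p^2},
\]
and let $t$ be the random variable of Lemma~\ref{lem:mix}. That lemma gives, for $x>0$,
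\begin{equation}\label{basic}
\Prob(t\ge x)\int_0^xf^2\le L_b(f^2),\qquad\sum_{i<b}\chi_if(i)^2\le L_b(f^2).
\end{equation}
By (\ref{hoeff}), $\Prob(t<t_*)\le e^{-\delta^2p}$. From (\ref{ineq}) and (\ref{basic}) we get
\[
wf(0)^2\le(1-\delta)\int_0^{t_*}f^2\le(1-\tfrac\delta2)L_b(f^2).
\]
So $w<w_{\max}$ and $L_b(f^2)\le(2/\delta)\,\cN(z)$. We normalize $\cN(y)=\cN(z)=1$. Then $L_b(f^2)$ and $L_b(g^2)$ are $O(1)$.

Put $\omega_i=\chi_i$ for $i<\ell$ and $\omega_i=\chi_i-1$ for $i\ge\ell$. These weights vanish for $|i-\ell|\ge p$ and satisfy $|\omega_i|\le\min(\chi_i,e^{-(i-\ell)^2/p})$. By (\ref{bern}) and (\ref{mix}),
\begin{equation}\label{Ll}
L_\ell(\phi)=\E\int_0^t\phi+\sum_i\omega_i\phi(i)\qquad(\phi\in P_{2p-2}).
\end{equation}
Consequently
\[
\cS(y,z)=\E\,\cB_t(y,z)+X+\Theta,\qquad1=\E\,\cN_t(z)+Y(z)+\Lambda(z)^2,
\]
where
\[
X=\sum_i\omega_ig(i)f'(i),\quad\Theta=\tfrac12\!\sum_{\ell\le i<N-\ell}\!y_i(Tz)_i,\quad Y(z)=\sum_i\omega_if(i)^2,\quad\Lambda(z)^2=\tfrac12\!\sum_{\ell\le i<N-\ell}\!z_i^2 .
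\]
Note that $Y+\Lambda^2\ge0$, since it is a sum of squares with weights $\chi_i$ and $\frac12$.

Replace $t$ by $t'=\max(t,t_*)$. By (\ref{ineq}) and (\ref{basic}), this changes $\E\,\cB_t$ by $O(Ke^{-\delta^2p})$ and $\E\,\cN_t$ by $O(e^{-\delta^2p})$. Lemma~\ref{lem:element} applies to every value of $t'$. With $\Pi(z)^2=\E\,\cN_{t'}(z)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{split}
|\cS(y,z)|\le\frac{2+o(1)}{\pi w}\,\Pi(y)\Pi(z)+|X|+|\Theta|+o(K),\qquad\Pi(z)^2+Y(z)+\Lambda(z)^2=1+o(1).
\end{equation}
The second relation also holds for $y$.

\paragraph{Narrow closures, $b\le p^{7/4}$.}
Here $K\ge p^{1/4}$, and we show that $X$ and $\Theta$ are $O(\sqrt K)$. We have $f(i)^2\le\int_{i-1}^i(f^2+2|ff'|)$ and $\Prob(t\ge\ell)=\frac12$. Hence (\ref{ineq}) and (\ref{basic}) give $\sum_{0<i<\ell}f(i)^2=O(K)$. For $i\ge\ell$ we have $\chi_i\ge\frac12$, so $\Lambda(y)$ and $\Lambda(z)$ are $O(1)$. Therefore $\sum_{0<i<N-1}z_i^2=O(K)$, and $\Theta=O(\sqrt K)$ because $\bar\rho_p<\pi$.

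For $|i-\ell|\le p/4$, the value $f'(i)$ is given exactly by the centered formula of half-width $\lceil p/2\rceil$. This formula uses only points of $\{1,\dots,b-1\}$ and has $\ell^2$ norm less than $\pi$. Since $\sum\omega_i^2g(i)^2=O(1)$, these indices contribute $O(\sqrt K)$ to $X$.

For the other indices we use (\ref{basic}), and (\ref{ineq}) on $[0,\max(i,\ell)]$. If $i<\ell$, then $f'(i)=O(p^3)$ and $|\omega_i|^{1/2}g(i)=O(1)$. If $i>\ell$, then $\Prob(t\ge i)=|\omega_i|$, so $|\omega_i|^{1/2}f'(i)=O(p^3)$, while $g(i)=O(1)$. In both cases the term of $X$ is $O(p^3|\omega_i|^{1/2})=O(p^3e^{-p/32})$. There are fewer than $2p$ such terms.

Since $1/w=K/(1-\delta)^2$, (\ref{split}) yields $r(w)\le(2+o(1))/(\pi w)$.

\paragraph{Wide closures, $b>p^{7/4}$.}
Lemma~\ref{lem:mix}, applied with center $b-p$, gives $\int_0^{b-2p}f^2=O(1)$. The points with $|i-\ell|\le2p$ are at distance at least $\delta b/2$ from both ends of this interval. By the last inequality in (\ref{ineq}), $f(i)$ and $g(i)$ are $O(\sqrt{p/b})$ there. For $|i-\ell|<p$ it follows that $f'(i)=(Tf)_i=O(\sqrt{p/b}\,\log p)$. As $\sum|\omega_i|=O(\sqrt p)$, we obtain
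\[
X=O(p^{3/2}b^{-1}\log p)=o(K),\qquad Y=O(p^{3/2}/b)=o(1).
\]
In $\Theta$, the terms containing a value $z_j$ with $j$ outside $[\ell,N-\ell)$ contribute $O\big((p/b)\sum|ka_k|\big)=o(K)$. The remaining terms contribute at most $\bar\rho_p\Lambda(y)\Lambda(z)$. Applying the Cauchy--Schwarz inequality in (\ref{split}), we find
\[
r(w)\le(1+o(1))\max\Big\{\bar\rho_p,\frac2{\pi w}\Big\}.
\]

In both cases $1/w\le(1+o(1))(1-\delta)^{-3}p^2/(b-p)$. Theorem~\ref{thm:opt} gives $\rho^*\le r(w)$, and letting $\delta\to0$ proves the upper bound.

\subsubsection{The lower bound}

Grid functions supported in the interior give $\rho\ge\bar\rho_p$, because the norms of the finite sections of $T$ tend to $\bar\rho_p$. Since $\bar\rho_p\to\pi$, this settles the case $b>p^2$.

Assume $b\le p^2$. We use test functions with $\eta=\zeta=0$ that vanish outside the two blocks, so that Lemma~\ref{lem:red} applies to every admissible closure. Let $\varphi_k$ be the orthonormal Legendre polynomials on $[0,b]$ and $\xi_k=\varphi_k(0)$. Put $s=\lceil p^{1/4}\rceil$, $J=p-s$ and $K_0=J^2/b$, and define
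\[
f_0=\sum_{k<J}\cos\Big(\frac{\pi k^2}{2J^2}\Big)\xi_k\varphi_k,\qquad g_0=\sum_{k<J}\sin\Big(\frac{\pi k^2}{2J^2}\Big)\xi_k\varphi_k .
\]
Since $\xi_k^2=K_0\big((k+1)^2-k^2\big)/J^2$, the squared $L^2[0,b]$ norms of $f_0$ and $g_0$ are Riemann sums, equal to $K_0(\frac12+o(1))$.

We evaluate $\cB_b(g_0,f_0)$ with the matrix (\ref{Mjk}). The terms with $j\ge k$ form a Riemann sum for
\[
K_0^2\int_0^1\sin\frac{\pi\sigma}2\int_0^\sigma\cos\frac{\pi\tau}2\,d\tau\,d\sigma=\frac{K_0^2}{\pi}.
\]
For fixed $k$, the terms with $j<k$ alternate in sign and increase in modulus. Their total is therefore $O(K_0J/b)=o(K_0^2)$. Hence
\begin{equation}\label{quot}
\frac{\cB_b(g_0,f_0)}{\|g_0\|_{L^2}\|f_0\|_{L^2}}=\Big(\frac2\pi+o(1)\Big)\frac{p^2}{b}.
\end{equation}

We next localize the test functions near $x=0$. By Abel summation, $f_0$ and $g_0$ are combinations of the kernels $\mathcal K_k=\sum_{j\le k}\xi_j\varphi_j$, $k<J$, with coefficients of total modulus at most $2$. The Christoffel--Darboux formula reads
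\[
x\,\mathcal K_k=A_k(\xi_k\varphi_{k+1}-\xi_{k+1}\varphi_k),\qquad0<A_k\le b .
\]
So $xf_0/b$ and $xg_0/b$ have $L^2$ norm at most $4\sqrt{K_0/J}$. The polynomials
\[
f=(1-x/b)^sf_0,\qquad g=(1-x/b)^sg_0
\]
lie in $P_{p-1}$ and differ from $f_0,g_0$ by at most $4s\sqrt{K_0/J}=o(\sqrt{K_0})$ in $L^2$. By (\ref{ineq}), $\cB_b$ has norm at most $3p^2/b$ on $P_{p-1}$. Thus (\ref{quot}) also holds for $g$ and $f$.

On $[0,b]$, the functions $f$, $f'$ and $g$ are bounded by a fixed power of $p$. On $[b/4,b]$ they carry an additional factor $(3/4)^{s-1}$. Take $\ell=b-p\ge b/2$. Then $\Prob(t\le b/4)\le e^{-p/4}$ by (\ref{hoeff}). It follows from (\ref{mix}) and (\ref{Ll}) that
\[
L_b(f^2)-\int_0^bf^2,\qquad L_b(g^2)-\int_0^bg^2,\qquad L_\ell(gf')-\int_0^bgf'
\]
decay faster than any power of $p$. So does the last sum in (\ref{Sred}). Since $K_0\ge\frac12$ for large $p$, these errors are negligible in (\ref{quot}). Equation (\ref{rayleigh}) gives $\rho_N\ge(2/\pi-o(1))p^2/b$, and Theorem~\ref{thm:size} is proved. \qed

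\subsection{Comparison between operators}

Table~\ref{tab} compares Theorem~\ref{thm:opt}(c) with the restricted full operators of \cite{DDST}. A closure of width $2p+1$ is also one of width $2p+2$. So on any grid with $N\ge4p+4$, the new operators can be chosen with a spectral radius no more than an arbitrarily small amount above that of any operator of the same order in the table.\footnote{The values $1.322$ and $1.458$ lie below $\bar\rho_2\approx1.37$ and $\bar\rho_3\approx1.59$, so they must refer to a finite grid. This is why Theorem~\ref{thm:opt} is stated for each $N$.}

At orders four and six, the ABTE of the new operators is about $38$ and $160$ times smaller than that of the minimum spectral radius operators. It is also below the minimum ABTE reported there.

\begin{table}[h]
\caption{Restricted full norm operators. The two middle columns quote (spectral radius, ABTE) from \cite{DDST}, where $b=2p+1$. The last column is exact and holds for $b=2p+2$.}
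\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Operator&Minimum spectral radius&Minimum ABTE&New ABTE\\\hline
$D_{4-3}$&$(1.322,\ 0.5824)$&$(2.758,\ 0.0230)$&$1/66\approx0.0152$\\
$D_{6-5}$&$(1.458,\ 0.5380)$&$(3.194,\ 0.0648)$&$1/300\approx0.0033$\\
$D_{8-7}$&not tabulated&spectral radius $>60000$&$1/1330\approx0.00075$\\
$D_{10-9}$&not considered&not considered&$1/5796\approx0.00017$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}\label{end}

We have reduced the global minimization of the spectral radius over restricted full norm operators to a quasi-convex problem in one variable, at every order and width. Explicit operators approach the infimum. From width $2p+2$ on, they also minimize the energy truncation error exactly. The infimum is of order $\max(1,p^2/b)$, and we have found its asymptotic constant when $b/p$ is large.

Some questions remain. For $b$ proportional to $p$, the bounds in (\ref{main}) differ by the factor $b/(b-p)<2$. Neither criterion controls the conditioning of the norm, which deteriorates in our construction as $\eps\to0$. Each fixed $\eps$ gives an SBP operator with the usual energy estimate for constant coefficients, but we do not bound the error terms beyond the leading one uniformly in $\eps$. Finally, non-diagonal norms generally need dissipation on curvilinear grids \cite{Svard04,DDST,MA13}. We have performed no simulations, and we do not determine how much dissipation these operators require in three-dimensional evolutions.

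\appendix
\section{Polynomial estimates}

Let $\varphi_k$ be the orthonormal Legendre polynomials on $[0,t]$. Put
\[
\psi_k=\varphi_k(t)=\sqrt{(2k+1)/t},\qquad\xi_k=\varphi_k(0)=(-1)^k\psi_k,\qquad K_t=\sum_{k<p}\psi_k^2=\frac{p^2}t .
\]
Integration by parts shows that $\int_0^t\varphi_j\varphi_k'=\psi_j\psi_k-\xi_j\xi_k$ for $j<k$. The integral vanishes for $j\ge k$. For $f\in P_{p-1}$ we have
\begin{equation}\label{ineq}
\max_{[0,t]}f^2\le K_t\int_0^tf^2,\qquad\int_0^tf'^2\le4K_t^2\int_0^tf^2,\qquad f(x)^2\le\frac{p}{\sqrt{x(t-x)}}\int_0^tf^2\quad(0<x<t).
\end{equation}
The first inequality follows from $|\varphi_k|\le\psi_k$, and the second from the Frobenius norm of the matrix just computed. The third follows from $\varphi_k(x)^2\le1/\sqrt{x(t-x)}$, a consequence of Bernstein's bound for Legendre polynomials \cite[Theorem 7.3.3]{Szego}.

The constant $2/\pi$ in Lemma~\ref{lem:element} is the one in Schmidt's asymptotics for the $L^2$ Markov inequality \cite{Schmidt}. We derive it from the fact that the Volterra operator $u\mapsto\int_0^xu$ on $L^2(0,a)$ has norm $2a/\pi$ \cite{Halmos}.

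\begin{proof}[Proof of Lemma~\ref{lem:element}]
Let $\mathcal K=\sum_{k<p}\xi_k\varphi_k$, so that $\int_0^t\mathcal Kf=f(0)$ on $P_{p-1}$ and $|\mathcal K(t)|=p/t$. The vector
\[
\varphi_*=\frac{e_0-w\mathcal K}{\sqrt{w(1-wK_t)}}
\]
completes $\varphi_0,\dots,\varphi_{p-1}$ to an orthonormal basis for $\cN_t$, which is therefore positive definite. Substitution in (\ref{Gamma}) gives, for $f,g\in P_{p-1}$,
\[
\cB_t(e_0-w\mathcal K,f)=(1-wK_t)f(0),\qquad\cB_t(g,e_0-w\mathcal K)=-w\mathcal K(t)g(t),
\]
and $\cB_t(e_0-w\mathcal K,e_0-w\mathcal K)=\frac12(1-wK_t)^2+\frac12w^2\mathcal K(t)^2$. Place the index $*$ last, and set
\[
\xi_*=\sqrt{1/w-K_t},\qquad\psi_*=-\mathcal K(t)\sqrt{w/(1-wK_t)} .
\]
Then
\begin{equation}\label{Mjk}
\cB_t(\varphi_j,\varphi_k)=\begin{cases}\psi_j\psi_k,&j<k,\\\frac12(\psi_j^2+\xi_j^2),&j=k,\\\xi_j\xi_k,&j>k.\end{cases}
\end{equation}

We simplify this matrix in three steps.
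\begin{enumerate}
\item Set $\psi_*=0$. Since $\psi_*^2\le1/(\delta t)$, this changes the norm by at most $|\psi_*|\sqrt{K_t}+\psi_*^2/2=O_\delta(p/t)$.
\item If $p$ is odd, insert the index $p$ before $*$. This cannot decrease the norm.
\item Increase $\psi_{2m}=\xi_{2m}$ to $\psi_{2m+1}$ for every $m$. The previous matrix is obtained from the new one by multiplying on both sides by a diagonal contraction, so again the norm does not decrease.
\end{enumerate}

On each pair of indices $(2m,2m+1)$, use the basis $(1,\pm1)/\sqrt2$, and put $l_m=2\psi_{2m+1}^2$. The matrix splits into two summands. One is block diagonal, with antisymmetric $2\times2$ blocks of norm $l_m/2\le(2p+1)/t$. The other is the direct sum of an upper triangular matrix on the $+$ vectors and a lower triangular matrix on the $-$ vectors together with $\varphi_*$. Both triangular matrices have diagonal entries $l_m/2$ and off-diagonal entries $\sqrt{l_ml_{m'}}$, where $l_*=\xi_*^2$.

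Up to transposition, each of them is the compression of a Volterra operator to step functions on cells of lengths $l_m$. The total length is at most
\[
\frac{(p+1)(p+2)}t+\xi_*^2=\frac1w+\frac{3p+2}t .
\]
The norm of (\ref{Mjk}) is therefore at most $2/(\pi w)+O_\delta(p/t)$. Since $p/t\le1/(pw)$, the lemma follows.
\end{proof}

\end{document}
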